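# Angular inflation at finite curvature: a closed-form attractor and its spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angular inflation in multi-field α-attractors has so far been described by freezing the radial field, which requires α ≪ 1. We solve it at large mass ratio without this assumption. For every α < 2/9 the trajectory converges to a hypergeometric attractor, which also covers the final single-field stage. At α = 2/9 this limiting solution ceases to exist. We derive the spectrum of modes that leave the horizon on the attractor. At strong curvature the tilt lies strictly between 1 − 2/N and 1 − 1/N and takes every value in between. Angular inflation can therefore raise the spectral index to the value preferred by ACT with a purely quadratic potential. We also prove nonlinear attraction at strong curvature for any number of fields, and bound the duration of the angular phase independently of that number.

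## 1 Introduction

The cosmic microwave background is uniform to about one part in $10^5$, and inflation [1] accounts for both this uniformity and the departures from it. The tilt of those departures now discriminates between models. Planck finds $n_s=0.9649\pm0.0042$ [2], while a combination with ACT and DESI data gives $n_s=0.974\pm0.003$ [3].

The α-attractors [4], whose scalars live on a hyperbolic space, predict

$$n_s=1-\frac2N,\qquad r=\frac{12\alpha}{N^2}\tag{1.1}$$

for modes leaving the horizon $N$ e-folds before inflation ends. A light angular field does not change this as long as the motion is nearly radial [5].

Christodoulidis, Roest and Sfakianakis [6] found that for $\alpha\ll1$ the radial phase gives way to angular inflation along the boundary of the Poincaré disc (see also [7]). For two quadratic fields with a large ratio $R$ of squared masses, it lasts about $R/(27\alpha)$ e-folds. For modes that exit earlier, this reduces $N$ in Eq. (1.1) and lowers $n_s$. They left open the modes that exit during the angular phase, and the extension to more fields.

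The background has since been placed in a wider class of non-geodesic attractors, with linear stability criteria [8–10]. Ref. [9] noted that the angular phase can turn slowly and still depart from gradient flow. These treatments of the angular phase keep the radius frozen. Its bispectrum was studied in [11, 12], and Aoki, Roest and Werth [12] mapped the tilt in the $(\alpha,R)$ plane, finding a narrow band compatible with the data. Exact spectra are now known for constant turn rate and entropic mass [13, 14]. They do not cover the main regime studied here, in which the entropic mode decays no faster than the background evolves.

This paper removes the frozen-radius approximation. The key observation is that the slow-turn equations, with the centrifugal force retained, become linear after a change of time variable. We obtain:

- the attractor and its duration at large $R$ for all $\alpha<2/9$, Eq. (2.14);
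- $n_s$ and $r$ for modes that exit on it, Eq. (3.7);
- the sharp range $1-2/N<n_s<1-1/N$ in its strong-curvature limit;
- nonlinear attraction as $\alpha\to0$ for any number of fields, with the bounds (2.9) on the duration.

The background limits and the inequalities are proved. The spectra are derived at leading order in the standard approximations stated in Section 3.1.

Section 2 treats the background and Section 3 the perturbations. Section 4 concludes, and Appendix A contains the error estimates.

**Conventions:** We set $M_{\rm Pl}=1$. Primes denote derivatives with respect to $\tau=\ln a$, and $N$ counts the e-folds that remain.

## 2 Background evolution

### 2.1 The model

We take $d$ fields $\phi=\tanh(\rho/2)\,n$, with $n$ a unit vector, and the metric

$$ds^2=\frac{6\alpha\,d\phi^2}{(1-|\phi|^2)^2}=L^2\left(d\rho^2+\sinh^2\!\rho\;dn^2\right),\qquad L^2=\frac{3\alpha}2,\qquad \beta\equiv\frac1{3L^2}=\frac2{9\alpha}.\tag{2.1}$$

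The potential is smooth and positive near the boundary. We write $c=\phi\cdot\partial_\phi\ln V$, assumed positive there, and $g$ for the gradient of $\ln V$ on the unit sphere. The boundary value of $V$, divided by its minimum, is $v(n)$. Our main example is the quadratic potential

$$V=V_1|\phi|^2v,\qquad v=\sum_iR_in_i^2,\qquad 1=R_1<R_2\le\dots\le R_d,\tag{2.2}$$

for which $c=2$. For two fields we put $R=R_2$ and $n=(\cos\theta,\sin\theta)$, so that

$$v=1+(R-1)\sin^2\theta,\qquad g^2=\frac{4(v-1)(R-v)}{v^2}.$$

The field equations are $\mathcal D_\tau\phi'+(3-\epsilon)(\phi'+\nabla\ln V)=0$, with $\epsilon=-H'/H$. In terms of

$$y=\frac1{L^2\sinh\rho},\qquad u=\rho',\qquad J=L^2\sinh^2\!\rho\;n',\qquad C=\coth\rho=\sqrt{1+L^4y^2},\tag{2.3}$$

they read exactly

$$\begin{aligned}n'&=L^2y^2J,& \mathcal D_\tau J&=-(3-\epsilon)(J+g),\\ y'&=-Cyu,& u'&=-(3-\epsilon)(u+cy)+Cy^2|J|^2,\end{aligned}\tag{2.4}$$

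where $\epsilon=\frac12L^2(u^2+y^2|J|^2)$ and $\mathcal D_\tau$ is now covariant on the sphere. Near the boundary, $1-|\phi|^2\simeq2L^2y$.

### 2.2 Angular inflation at strong curvature

As $L\to0$ the direction $n$ becomes slow. With $n$ frozen, the other variables obey

$$J'=-3(J+g),\qquad y'=-yu,\qquad u'=-3u-3cy+y^2|J|^2.\tag{2.5}$$

Suppose that $g\ne0$ and that $J(0)$ is not a positive multiple of $g$, so the motion does not start exactly uphill. The values $y(0)>0$ and $u(0)$ are arbitrary.

Since $J+g\propto e^{-3\tau}$, we have $|J|\ge j>0$ from any positive time onwards. The function

$$\mathcal E=\tfrac12u^2+\tfrac12y^2|J|^2-3cy+\frac{9c^2}{j^2}\ \ge\ \tfrac12u^2+\tfrac14j^2y^2$$

satisfies

$$\mathcal E'=-3u^2+y^2J\cdot J'\le-3u^2+{\rm const}\cdot e^{-3\tau}\mathcal E .$$

Hence $u$ and $y$ are bounded and $u^2$ is integrable. As $u'$ is bounded too, $u\to0$. Furthermore, $(\ln y-u/3)'=cy-y^2|J|^2/3$ is positive at small $y$, so $y$ stays away from zero. The limit set is invariant and has $u=0$ and $J=-g$. It is therefore the single point $y=3c/|g|^2$.

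Around this point $\delta J$ decays as $e^{-3\tau}$, and the homogeneous radial equation is

$$\delta\rho''+3\delta\rho'+w^2\delta\rho=0,\qquad w\equiv y|g|.\tag{2.6}$$

The equilibrium is thus exponentially stable.

Tikhonov's theorem [15] states that a solution starting in the basin of such an equilibrium follows the reduced slow system, up to an initial transient and errors of the order of the small parameter. This holds on any finite interval of slow time, here $L^2\tau$, on which the equilibrium remains exponentially stable. Away from zeros of $g$, and up to relative errors $O(\alpha)$, we conclude that

$$y=\frac{3c}{|g|^2},\qquad n'=-\frac{9L^2c^2}{|g|^4}\,g,\qquad w=\frac{3c}{|g|}.\tag{2.7}$$

For two fields this is the trajectory of [6, 9]. The argument shows that it attracts nonlinearly, for any $d$ and any turn rate.

For the potential (2.2), $|g|^2=4(\langle R_i^2\rangle-v^2)/v^2$, where averages are weighted by $n_i^2$. The flow (2.7) therefore lasts

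$$N_{\rm ang}=\frac2{27\alpha}\int\frac{\langle R_i^2\rangle-v^2}{v^3}\,dv\tag{2.8}$$

e-folds. From $\langle(R_i-1)(R_d-R_i)\rangle\ge0$, the numerator is at most $(v-1)(R_d-v)$; this is the Bhatia–Davis inequality [16]. From $\langle(R_i-R_l)(R_i-R_{l+1})\rangle\ge0$, it is at least $(v-R_l)(R_{l+1}-v)$. For a flow from $v_0\ge R_k$ down to $v=1$, integration gives

$$\sum_{l<k}f\!\left(\frac{R_{l+1}}{R_l}\right)\le27\alpha N_{\rm ang}\le f(R_d),\qquad f(x)=x-\frac1x-2\ln x.\tag{2.9}$$

The upper bound is approached by motion in the plane of the lightest and heaviest fields. Fields of intermediate mass cannot increase the maximal duration, however many there are.

### 2.3 Angular inflation at finite curvature

There is a second expansion, which does not need small $\alpha$. For $R\gg1$ and $\theta\sim R^{-1/2}$ one has $|g|^2\sim R$ and $y\sim1/R$. The velocities relax within a few e-folds to $J=-g$ and $u=-cy+y^2|g|^2/3$, while $y$ and $n$ both evolve over $O(R)$ e-folds:

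$$n'=-L^2y^2g,\qquad y'=cy^2-\tfrac13y^3|g|^2.\tag{2.10}$$

The last term is the centrifugal force. Gradient flow omits it, whereas the frozen-radius approximation omits $y'$. At finite $\alpha$ all three terms are comparable.

Introduce a new time by $d\sigma=L^2y^2d\tau$. Then

$$\frac{dn}{d\sigma}=-g,\qquad \frac{dy}{d\sigma}=\frac c{L^2}-\beta|g|^2y.\tag{2.11}$$

The first equation no longer contains $y$, and the second is linear. Since $d\ln v/d\sigma=-|g|^2$, the solution for any boundary potential is

$$y\,v^{-\beta}=y_0v_0^{-\beta}+\frac1{L^2}\int_0^\sigma c\,v^{-\beta}d\tilde\sigma,\qquad N=\frac1{L^2}\int_\sigma^\infty\frac{d\tilde\sigma}{y^2}.\tag{2.12}$$

For two quadratic fields and $v\ll R$ this becomes

$$\frac{Ry}{v}=\frac{Ry_0}{v_0}\left(\frac v{v_0}\right)^{\beta-1}+\frac{v^{\beta-1}}{3\alpha}\int_v^{v_0}\frac{s^{1-\beta}}{s-1}\,ds.$$

At fixed initial position, $R\to\infty$ sends $v_0\to\infty$ with $Ry_0/v_0$ finite. For $\beta\le1$ the integral diverges, and the slow-turn solution has no finite limit. For $\beta>1$, that is $\alpha<2/9$, the initial data drop out and the right-hand side tends to $\Phi/(3\alpha)$, where

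$$\Phi(v)=v^{\beta-1}\int_v^\infty\frac{s^{1-\beta}\,ds}{s-1}=\sum_{k\ge0}\frac{v^{-k}}{k+\beta-1}=\frac{{}_2F_1(1,\beta-1;\beta;1/v)}{\beta-1}.\tag{2.13}$$

Appendix A proves the corresponding statement for the exact equations (2.4).

*Fix $\alpha<2/9$ and $B>0$. There is an angle $\theta_c>0$, independent of $R$, with the following property. Take any fixed initial position with $0<\theta_0\le\theta_c$ and $0<y_0\le B\theta_0^2$, and velocities with $|u_0|\le By_0$ and $|J_0|\le Bg(\theta_0)$. Then, as $R\to\infty$ at fixed $v>1$, up to factors $1+o(1)$,*

$$\boxed{\;1-|\phi|^2=\frac{v\,\Phi(v)}R,\qquad N(v)=N_0\int_1^v\frac{ds}{s(s-1)\Phi(s)^2},\qquad N_0=\frac{3\alpha R}2.\;}\tag{2.14}$$

*Here $N$ is counted until $\epsilon$ first reaches 1. The total number of e-folds is $N(\infty)[1+o(1)]$.*

Fields released from rest are included. For small $\alpha$, the flow of Section 2.2 carries larger initial angles into this region.

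As $\alpha\to0$ one has $\beta\Phi\to v/(v-1)$, which recovers the trajectory of [6] and the duration $R/(27\alpha)$. At finite $\alpha$ the difference is substantial. For example, $\alpha=1/9$ gives $\Phi=-v\ln(1-1/v)$ and

$$N(\infty)=\frac R6\int_0^\infty\frac{(1-e^{-x})^2}{x^2}\,dx=\frac{R\ln2}3,$$

which the frozen-radius value $R/3$ exceeds by 44%.

Eq. (2.14) also remains valid near the light axis, where Eq. (2.7) fails. There $\Phi\simeq-\ln(v-1)$ and $N\simeq N_0/\Phi\simeq1/(2y)$, which is the single-field α-attractor.

Within Eq. (2.11), further fields do not alter this solution. The gradient flow gives $n_i/n_1\propto e^{-(R_i-1)s}$, with $ds=2d\sigma/v$. Let $R_2\to\infty$ with fixed ratios $R_i/R_2>1$ and generic initial direction. When $n_2\sim R_2^{-1/2}$, the heavier components are already negligible, so $R$ is the ratio of the two smallest squared masses.

## 3 Perturbation analysis

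### 3.1 Generalities on the curvature perturbation

We use two established results, both for the Bunch–Davies state. If all fields are light at horizon exit, the δN formula [17] gives, at leading order,

$$\mathcal P_\zeta=\left(\frac H{2\pi}\right)^2\mathcal G^{IJ}N_{,I}N_{,J},\tag{3.1}$$

where $\mathcal G_{IJ}$ is the metric (2.1). As usual, we differentiate the leading-order expression for $N$.

For two fields with constant turn rate $\omega$ and superhorizon entropic mass $\mu>0$, Huenupi et al. [13, Eq. (32)] found

$$\mathcal P_\zeta=\frac{H^2}{8\pi^2\epsilon}\left|\frac{\Gamma(a_+)\Gamma(a_-)}{\Gamma(a_++i\omega/H)\,\Gamma(a_-+i\omega/H)}\right|^2,\qquad a_\pm=\frac34\pm\frac12\sqrt{\frac94-\frac{\mu^2}{H^2}}.\tag{3.2}$$

This applies when the parameters change little before the entropic mode decays. In both cases the tensor spectrum is $2H^2/\pi^2$.

### 3.2 Evolution during the slow-turn phase

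In the regime of Section 2.3, $N\sim R$, $y\sim1/N$ and $w^2\sim1/N$. In the orthonormal radial and angular frame,

$$\frac{V_{;IJ}}V\simeq\begin{pmatrix}-cy&-yg\\-yg&\ cy+L^2y^2(g_{,\theta}+g^2)\end{pmatrix},$$

and the Riemann term in the mass matrix is $O(w^2H^2)$. In Hubble units, the diagonal masses squared are $O(1/N)$ and the mixing is $O(N^{-1/2})$. Eq. (3.1) therefore applies.

The gradient of $N$ has components $M/L$ and $LyN_{,\theta}$, where

$$M\equiv N_{,\rho}\simeq-y\,\partial_yN .$$

They are of order $R$ and $R^{1/2}$ respectively. The angular fluctuation and the cross-correlation thus contribute only at relative order $1/N$, leaving

$$\mathcal P_\zeta=\frac{H^2M^2}{6\pi^2\alpha},\qquad H^2\propto v.\tag{3.3}$$

This exceeds the adiabatic value $H^2/(8\pi^2\epsilon)$ by the factor $w^2M^2\sim N$. Most of the curvature perturbation is converted isocurvature.

By Eq. (2.12), a change $\delta y_*$ at fixed $n$ propagates as $\delta y=\delta y_*(v/v_*)^\beta$. Varying the integral for $N$ gives

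$$M=2\,y\,v^{-\beta}\int_0^N\frac{v^\beta}y\,d\tilde N.\tag{3.4}$$

Eq. (2.12) also gives $d(v^\beta/y)/dN=c\,v^\beta$, so that

$$\frac{dM}{dN}=2-cyM.\tag{3.5}$$

Using $n_s-1=-d\ln\mathcal P_\zeta/dN$, we obtain

$$n_s=1-\frac4M+2cy-L^2w^2,\qquad r=\frac{12\alpha}{M^2}.\tag{3.6}$$

For constant $c$, the function $v^\beta/y$ is convex in $N$ and vanishes at $N=0$. Eq. (3.4) then implies $M\le N$, and hence $r\ge12\alpha/N^2$.

### 3.3 Observables

On the attractor (2.14) one has $cy=v\Phi/N_0$ and $L^2w^2=(v-1)\Phi^2/N_0$. For every $\alpha<2/9$, a mode that exits at $N(v)$ therefore has

$$\boxed{\begin{gathered}n_s=1-\frac4M+\frac{2v\Phi-(v-1)\Phi^2}{N_0},\qquad r=\frac{12\alpha}{M^2},\\ M=2N_0\,v^{1-\beta}\Phi(v)\int_1^v\frac{s^{\beta-2}\,ds}{(s-1)\Phi(s)^3}.\end{gathered}}\tag{3.7}$$

As $v\to1$, $M\to N$ and Eq. (1.1) is recovered. The trajectories approach the light axis as $v-1\sim e^{-N_0/N}$, so the adiabatic limit is reached before inflation ends.

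The result simplifies further for $\alpha\to0$ at fixed $N/N_0$. Put $v=e^{t/\beta}$ in the representation $\Phi=\int_0^\infty e^{-(\beta-1)s}(1-e^{-s}/v)^{-1}ds$. Then $\Phi$ tends from above to

$$E(t)=\int_0^\infty\frac{e^{-s}\,ds}{s+t}=e^tE_1(t),$$

where $E_1$ is the exponential integral. In this limit $H$ is constant, and

$$\frac N{N_0}=\int_0^t\frac{ds}{sE(s)^2},\qquad \frac M{N_0}=2E_1(t)\int_0^t\frac{e^s\,ds}{sE(s)^3}.\tag{3.8}$$

Consequently

$$n_s=1-\frac{F}{N},\qquad F=2\,\frac{d\ln M}{d\ln N},\tag{3.9}$$

where $F$ depends only on $N/N_0$. The same function follows from Eq. (2.12) for any boundary potential with $\ln v\simeq\lambda\theta^2/2$ over the range $t=O(1)$. In that case $N_0=3\alpha\lambda/c^2$.

We now prove that $1<F<2$. Set $N_0=1$, let a dot denote $d/dt$, and define $p=tE$ and $h=EM$. The integral for $E$ shows that $p$ increases from 0 to 1, and $\dot E=-(1-p)/t$. Eq. (3.5) becomes

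$$p\,\dot h=2-(2-p)h,\qquad F=2NE\,\frac{2-h}h.\tag{3.10}$$

As $t\to0$, both $N$ and $M$ are asymptotic to $1/E$, so $h\to1$ and $F\to2$.

For the upper bound, let $b=2/(2-p)$. The difference $b-h$ vanishes at $t=0$ and obeys

$$\frac{d}{dt}(b-h)=\dot b-\frac{2-p}p\,(b-h),\qquad \dot b>0.\tag{3.11}$$

Hence $h<b$, and so $\dot h>0$. It follows that $dM/dN=2-h$ is strictly decreasing. Since $M$ vanishes at $N=0$, we have $N\,dM/dN<M$, which is $F<2$.

For the lower bound, $h<b$ gives $F>2NE(1-p)$. It remains to show that $N>[2E(1-p)]^{-1}$. Both sides vanish at $t=0$, and

$$\frac d{dt}\,\frac1{2E(1-p)}=\dot N\left[1-\frac{1-p-tE^2}{2(1-p)^2}\right].$$

The bracket is smaller than one, because integration by parts and the Cauchy–Schwarz inequality give

$$1-p=t\int_0^\infty\frac{e^{-s}\,ds}{(s+t)^2}>tE^2.$$

Thus $F>1$.

Finally, at large $t$ one has $E\simeq1/t$, $1-p\simeq1/t$ and $N\simeq t^2/2$. Eq. (3.11) gives $b-h=O(t^{-2})$, so $2-h\simeq2/t$ and $F\to1$. By continuity, every value in

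$$\boxed{\;1-\frac2N<n_s<1-\frac1N\;}\tag{3.12}$$

is attained as $\alpha R$ varies. The single-field limit requires $\alpha R\gg N$. In the opposite limit, $M^2\simeq8N_0N$ and

$$n_s=1-\frac1N,\qquad r=\frac1{RN}.\tag{3.13}$$

The slow-turn approximation holds there as long as $\alpha RN\gg1$.

The table gives a few values, obtained by hand quadrature of Eq. (3.8) from tabulated $E_1$. The last three columns are for $N=55$.

| $t$ | $N/N_0$ | $F$ | $rN^2/12\alpha$ | $\alpha R$ | $n_s$ | $w^2$ |
|---|---|---|---|---|---|---|
| 0.1 | 0.53 | 1.92 | 1.0 | 69 | 0.965 | 0.01 |
| 0.5 | 1.44 | 1.75 | 1.2 | 25 | 0.968 | 0.03 |
| 1 | 2.73 | 1.62 | 1.5 | 13 | 0.971 | 0.05 |
| 2 | 6.05 | 1.47 | 2.1 | 6.1 | 0.973 | 0.09 |
| 3 | 10.4 | 1.38 | 2.9 | 3.5 | 0.975 | 0.12 |

The tilt moves from the Planck value to the ACT value over more than a decade in $\alpha R$. At leading order, $n_s=0.974$ corresponds to $\alpha R\approx5$, with $\alpha\lesssim10^{-2}$ so that $t\ll\beta$. Corrections of order $w^2$ will shift this estimate.

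### 3.4 Finite turn rate

The remaining regime is that of Section 2.2, where $\alpha\ll1$ and $w$ need not be small. For two fields the entropic direction is radial, and Eq. (2.7) gives $\epsilon=L^2w^2/2$ and $\omega=wH$. The potential and the field-space curvature each contribute $-w^2H^2$ to $\mu^2$, and the turn contributes $3w^2H^2$. Hence $\mu=wH$, in agreement with Eq. (2.6) and with [6].

The parameters change at a rate $O(\alpha)$, so Eq. (3.2) applies. Using Gauss's product for the Gamma function, with $a_++a_-=3/2$ and $a_+a_-=w^2/4$, we find

$$\mathcal P_\zeta=\frac{H^2}{6\pi^2\alpha}\left(\frac6{w^2}\right)^2G(w),\qquad G=\left(1+\frac{w^2}4\right)\prod_{k\ge1}\left(1+\frac{2w^2}{D_k}+\frac{9w^2}{4D_k^2}\right),\tag{3.14}$$

where $D_k=k^2+3k/2+w^2/4$.

This provides an independent check of Section 3.2. For slowly varying $y$, Eq. (3.5) relaxes to $M=2/(cy)=6/w^2$. Since $G=1+O(w^2)$, Eqs. (3.3) and (3.14) agree where both apply.

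For the quadratic model, $w^2=9v^2/[(v-1)(R-v)]$ and $(\ln v)'=-L^2w^2$. Differentiating Eq. (3.14) gives

$$n_s=1-\frac{3\alpha w^2}2\left[1+\left(4-\frac{d\ln G}{d\ln w}\right)\left(\frac v{2(v-1)}-\frac v{2(R-v)}-1\right)\right],\qquad r=\frac{\alpha w^4}{3G}.\tag{3.15}$$

Near $v=1$, with $N$ counted to the end of the flow (2.7), this reduces to

$$n_s=1-\frac1N+\frac1{4N}\frac{d\ln G}{d\ln w},\qquad w^4=\frac3{\alpha(R-1)N}.$$

At small $w$ it joins Eq. (3.13). At large $w$, Stirling's formula gives $\ln G\simeq\pi w$, and the spectrum turns blue.

## 4 Summary and Discussion

At large mass ratio, angular inflation is solvable without freezing the radius. The attractor (2.14) exists for all $\alpha<2/9$ and contains the large-$R$ solution of [6] as its $\alpha\to0$ limit.

At strong curvature, for modes that exit near the light axis, decreasing $\alpha R$ leads through three regimes:

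- For $\alpha R\gg N$, inflation is effectively single-field and Eq. (1.1) holds.
- For $1/N\ll\alpha R\lesssim N$, slow conversion of the radial fluctuation raises $n_s$ from $1-2/N$ towards $1-1/N$.
- For $\alpha R\lesssim1/N$, the turn rate is of order $H$ or larger, and the spectrum eventually becomes blue.

The second regime cannot be mimicked by shifting $N$. A shift preserves $r=3\alpha(1-n_s)^2$, whereas here $r=3\alpha(1-n_s)^2/(2-h)^2$ with $1<h<2$. It also needs no added feature in the potential, unlike the waterfall mechanism of [18].

We have not computed the corrections of relative order $1/N$, which a precise fit to data would need, and we have not compared the formulas with numerical evolution. The dynamics for $\alpha\ge2/9$ remains open, as does the exit from the rapid-turn phase at small $\alpha R$.

## A Error estimates at large mass ratio

We prove Eq. (2.14) for the two-field quadratic model. Define

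$$q=-J/g,\qquad U=u/y,\qquad A=yg^2,\qquad \Delta=U+c-A/3,\qquad Z=Ry/v.$$

From $g^2\le4R/v$ and $|g_{,\theta}|\le6R/v$ we have $A\le4Z$ and $y|g_{,\theta}|\le6Z$. Eqs. (2.4) give exactly

$$\begin{aligned}y'&=-Cy^2U,\qquad \theta'=-L^2y^2gq,\qquad \epsilon=\tfrac12L^2y\,(yU^2+Aq^2),\\ A'&=-Ay\,(CU+2L^2yg_{,\theta}\,q),\\ q'&=-(3-\epsilon)(q-1)+L^2y^2g_{,\theta}\,q^2,\\ \Delta'&=-(3-\epsilon)\Delta+A\,(Cq^2-1+\epsilon/3)+CyU^2-A'/3.\end{aligned}\tag{A.1}$$

**Relaxation of the velocities.** Consider an interval starting at $\tau=0$ on which $Z\le Z_1$ and $q$ and $U$ are bounded. For small $\theta_c$ and large $R$, $y=Zv/R$ is small. The quantities $\epsilon$, $A'$, $y'/y$, $\theta'/\theta$ and the source of the $q$ equation are all $O(y)$.

The damping rate is at least 2, while $|y'/y|\le1$. Integrating first the $q$ equation and then the $\Delta$ equation gives

$$q-1=O(y+e^{-\tau}),\qquad \Delta=O(y+e^{-\tau}).$$

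The coefficients of $e^{-\tau}$ depend only on $B$ and $Z_1$. Sufficiently generous bounds on $q$ and $U$ are therefore never reached.

After $\ln(1/y_0)$ e-folds both errors are $O(y)$, while $\ln Z$ and $\ln\theta$ have changed only by $O(y_0\ln(1/y_0))$. We restart from that moment, with $Z_0\le3B$.

**The trajectory.** Using $\beta L^2=1/3$, we now have

$$\left(\ln(yv^{-\beta})\right)'=y\,(-CU+Aq/3)=cy\,[1+O(y)],\qquad v'=-\frac{4L^2y^2(v-1)(R-v)}v\,[1+O(y)].$$

Dividing and integrating yields

$$Z(v)=Z_0\left(\frac v{v_0}\right)^{\beta-1}+\frac{v^{\beta-1}}{3\alpha}\int_v^{v_0}\frac{s^{1-\beta}}{s-1}\left[1+O\!\left(\frac sR\right)\right]ds.\tag{A.2}$$

Choose $Z_1>3B+2\Phi(2)/(3\alpha)$. Then choose $\theta_c$ small and $R$ large enough that the bracket lies between $1/2$ and $2$. Eq. (A.2) gives $Z<Z_1$ for $v\ge2$, so by continuity the estimates hold down to $v=2$. These choices can be made uniformly as $\alpha\to0$, because $\Phi(2)\le2/(\beta-1)$.

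On any fixed interval $1<v_1\le v\le2$ the same argument applies with a larger $Z_1$, since $y=O(1/R)$ there. Dominated convergence in Eq. (A.2) gives $Z\to\Phi/(3\alpha)$, which is the first part of Eq. (2.14).

Eq. (A.2) also gives $Z\ge\min\{Z_0,\,[6\alpha(\beta-1)]^{-1}\}$. Dominated convergence therefore applies on the whole range $v_1\le v\le v_0$ to

$$\frac{dN}R=\frac{[1+O(v/R)]\,dv}{4L^2Z^2\,v(v-1)}.$$

This proves the e-fold formula for the part of the trajectory with $v\ge v_1$.

**The remaining e-folds.** The variable $\Xi=L^2\cosh\rho$ obeys the exact equation

$$\Xi''+(3-\epsilon)(\Xi'+c)=\frac{2\epsilon}{L^2}\,\Xi .$$

Reset $\tau=0$ at $v=v_1$. While $\epsilon<1$, two integrations give

$$\Xi(\tau)+c\tau\le K+\frac1{L^2}\int_0^\tau\epsilon\,\Xi\,d\tilde\tau,\qquad K=\Xi(0)+\tfrac12|\Xi'(0)+c|.\tag{A.3}$$

Here $\Xi'=U$, so $K=2N_0[1+o(1)]/(v_1\Phi(v_1))$. Grönwall's inequality gives

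$$c\tau\le K\left(\frac{H(0)}{H(\tau)}\right)^{1/L^2}.$$

Hence inflation ends, or $3H^2$ drops to $V_1/5$, within $O(K)$ e-folds. The constant is independent of $R$ and of $v_1\le2$.

In the second case $|\phi|^2\le1/5$ from then on, so $\Xi\le3L^2/2$. Restarting Eq. (A.3) with $c=2$ gives $2\tau\le O(1)+3\tau/2$, so only $O(1)$ further e-folds occur.

The e-folds after $v_1$ thus contribute at most ${\rm const}/\Phi(v_1)$ to $\limsup N/R$. This tends to zero as $v_1\to1$, which completes the proof.
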